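\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HF}{\mathrm{H}\underline{\F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Conjugation Spaces are Almost Spherical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space with an involution is a conjugation space if and only if it is homologically pure, and if and only if it can be built from conjugation cells and extensions that do not change mod $2$ homology. This removes the finite type hypothesis from a theorem of Pitsch, Ricka, and Scherer, and lifts their stable splitting to a decomposition of the space itself. Conjugation cells alone suffice exactly when the underlying space and the real locus have minimal cell structures. They do not suffice in general, even up to mod $2$ equivalence and even for closed manifolds.
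\end{abstract}

\maketitle

\section{Introduction}

Let $\C_2=\{e,\tau\}$ act on a space $X$. We write $X^u$ for the underlying space, $X^{\C_2}$ for the fixed points, also called the \emph{real locus}, and $X_{h\C_2}$ for the Borel construction. Homology and cohomology are unreduced, with coefficients in the field $\F$ of two elements unless we say otherwise. Restriction to the real locus gives a map
\[
r\colon \HH^*(X_{h\C_2})\longrightarrow \HH^*(B\C_2\times X^{\C_2})=\HH^*(X^{\C_2})[b],\qquad |b|=1 .
\]
Hausmann, Holm, and Puppe used it to axiomatize the relation between a complex Grassmannian and the real one.

\begin{definition}\cite[Section~3.1]{HHP}
The space $X$ is a \emph{conjugation space} if $\HH^{\mathrm{odd}}(X^u)=0$ and $X$ admits a \emph{frame}. A frame consists of additive isomorphisms $\kappa\colon \HH^{2m}(X^u)\to \HH^m(X^{\C_2})$ and additive sections $\sigma\colon \HH^{2m}(X^u)\to \HH^{2m}(X_{h\C_2})$ of the restriction, such that $r\sigma(x)-\kappa(x)b^m$ has degree less than $m$ in $b$, for all $m$ and all $x\in\HH^{2m}(X^u)$.
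\end{definition}

The basic examples are cellular. A \emph{conjugation cell} is the unit disc of $\CC^n$ with complex conjugation. A \emph{spherical} complex is obtained from the empty set by countably many successive attachments of families of conjugation cells, along equivariant maps and in any order of dimensions. Spherical complexes are conjugation spaces \cite[Proposition~5.2]{HHP}. Pitsch and Scherer \cite{PS} gave conjugation spaces which are not homotopy equivalent to spherical ones, and observed that their examples lose this feature after $2$-completion.

Pitsch, Ricka, and Scherer \cite{PRS} compared conjugation spaces with spherical ones stably. Let $\rho=\CC$ be the regular representation and $\HF$ the Eilenberg--Mac Lane spectrum of the constant Mackey functor. The space $X$ is \emph{homologically pure} if there is an equivalence of $\HF$-modules
\[
X_+\wedge\HF\simeq\bigvee_{i\in I}\Sigma^{n_i\rho}\HF
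\]
for some set $I$ and integers $n_i\geq0$. Their main theorem says that, when $\HH^*(X^u)$ is of finite type, $X$ is a conjugation space if and only if it is homologically pure.

We show that no finiteness is needed, and that the summands come from actual cells. Call an equivariant map $f$ a \emph{mod $2$ equivalence} if $f^u$ and $f^{\C_2}$ are isomorphisms in mod $2$ homology.

\begin{definition}\label{def:almost}
An \emph{almost spherical} complex is the union of a sequence
\[
Y_0\subset Z_1\subset Y_1\subset Z_2\subset Y_2\subset\cdots
\]
in which $Y_0$ is a discrete set of fixed points, $Y_{n-1}\subset Z_n$ is a mod $2$ equivalence obtained by attaching fixed and free cells, and $Y_n$ is obtained from $Z_n$ by attaching conjugation cells of dimension $2n$.
\end{definition}

\medskip
\noindent{\bf Theorem~\ref{thm:main}.}
{\it For any $\C_2$-space $X$ the following are equivalent: $X$ is a conjugation space; $X$ is homologically pure; $X$ is equivariantly homotopy equivalent to an almost spherical complex.}
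\medskip

One would like to dispense with the extensions $Y_{n-1}\subset Z_n$. Up to homotopy equivalence, the only obstructions are non-equivariant. A CW complex is \emph{minimal} if its mod $2$ cellular differentials vanish, and a space is minimal if it is homotopy equivalent to such a complex.

\medskip
\noindent{\bf Theorem~\ref{thm:spherical}.}
{\it A $\C_2$-space $X$ is equivariantly homotopy equivalent to a spherical complex if and only if it is a conjugation space and both $X^u$ and $X^{\C_2}$ are minimal.}
\medskip

This needs no hypothesis on finiteness or on the fundamental group of the real locus. Let us say that $X$ is \emph{spherical mod $2$} if a zigzag of mod $2$ equivalences joins it to a spherical complex. The examples of \cite{PS} suggest that every conjugation space might be spherical mod $2$, which would be the strongest form of the purity theorem. We prove this for complexes with finitely many cells in each dimension and $\HH^2(X^u)=0$, in Theorem~\ref{thm:local}. It is false as soon as one class of degree $2$ is allowed.

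\medskip
\noindent{\bf Theorem~\ref{thm:counter}.}
{\it There is a finite conjugation complex $X$, with $\HH^2(X^u)=\F$ and $\pi_1(X^{\C_2})=\Z$, which is not spherical mod $2$. There is also a closed smooth conjugation manifold which is not spherical mod $2$.}
\medskip

Thus the word ``almost'' cannot be removed from Theorem~\ref{thm:main}, even if one works modulo mod $2$ equivalences.

Most related results are homological. C.~May \cite{May} decomposes $X_+\wedge\HF$ for finite $X$, and Hill \cite{Hill} studies spectra with free homology. Kharlamov and R\u{a}sdeaconu \cite{KR} characterize conjugation spaces by maximality and Kalinin effectivity. Ghosh, Kumar, and Pande \cite{GKP} prove a purity theorem for the Klein four group. The closest statement about cells that we know is due to Hill and Hopkins \cite{HiHo}. They prove that the Real Wilson spaces are pure with integral coefficients, and announce that these spaces are therefore built from conjugation cells, deferring that implication to a sequel.

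Section~\ref{sec:pure} shows that almost spherical complexes are pure conjugation spaces. Section~\ref{sec:cells} contains the cell attachment lemmas, and Section~\ref{sec:main} the proof of the main theorem. Spherical complexes are the subject of Section~\ref{sec:spherical}, and the counterexamples that of Section~\ref{sec:counter}. Two algebraic lemmas are proved in Appendix~\ref{app}.

\section{Conjugation spaces and pure spaces}\label{sec:pure}

All $\C_2$-spaces have the homotopy type of $\C_2$-CW complexes. An equivariant map $f$ is then a homotopy equivalence as soon as $f^u$ and $f^{\C_2}$ are weak equivalences. For a map $f$ we write $\HH_k(f)$ and $\pi_k(f)$ for the relative groups of its mapping cylinder.

\subsection{Background}
We use two results of Hausmann, Holm, and Puppe.
\begin{enumerate}[(C1)]
\item The maps $\kappa$ and $\sigma$ are natural for equivariant maps between conjugation spaces \cite[Proposition~3.11]{HHP}.
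\item Attaching a family of conjugation cells to a conjugation space gives a conjugation space \cite[Propositions~4.1 and~5.2]{HHP}.
\end{enumerate}
We also use two standard facts about $\HF$; see \cite{HK} or \cite[Sections~3 and~4]{PRS}. Here $\Phi$ denotes geometric fixed points and $\HH$ the ordinary mod $2$ Eilenberg--Mac Lane spectrum.
\begin{enumerate}[(S1)]
\item For all $k\in\Z$ we have $\pi^{\C_2}_{k\rho-1}\HF=0$. The group $\pi^{\C_2}_{k\rho}\HF$ is $\F$ for $k=0$ and vanishes otherwise.
\item The ring spectrum $\Phi\HF$ is connective with $\pi_0=\F$, and is a wedge of suspensions of $\HH$.
\end{enumerate}

A mod $2$ equivalence is an isomorphism in Borel cohomology, by the Serre spectral sequence. By (S2) it also becomes an equivalence after smashing with $\HF$, as one checks on underlying spectra and geometric fixed points. Hence being a conjugation space and being pure are both invariant under mod $2$ equivalences.

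\begin{remark}\label{rem:pointed}
The definitions in \cite{PRS} are pointed, which makes no difference. Let $X$ have a fixed base point. Reduced and unreduced frames determine each other by (C1), and $X_+\wedge\HF\simeq\HF\vee(X\wedge\HF)$. If the left side is pure, the base point is a nonzero element of $\pi_0^{\C_2}=\bigoplus_{n_i=0}\F$. We may take it as one of the generators, so $X\wedge\HF$ is pure as well.
\end{remark}

\subsection{The real locus detects homology}
The next lemma is all we need to know about the space that we want to decompose. In the pure case it is a homological version of the construction of $\kappa$ in \cite[Section~5]{PRS}. Working in homology is what avoids finiteness assumptions.

\begin{lemma}\label{lem:detect}
Let $f\colon Y\to X$ be an equivariant map between two conjugation spaces, or between two pure spaces. Then $X^u$ and $Y^u$ have no homology in odd degrees. Moreover $f^u$ is injective, respectively surjective, on $\HH_{2k}$ if and only if $f^{\C_2}$ is so on $\HH_k$.
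\end{lemma}

\begin{proof}
For conjugation spaces this is the linear dual of (C1). For an $\HF$-module $M$ consider the natural maps
\[
\pi_{2k}(M^u)\longleftarrow\pi^{\C_2}_{k\rho}(M)\longrightarrow\pi_k(\Phi M\wedge_{\Phi\HF}\HH),
\]
where $\Phi\HF\to\HH$ is the Postnikov truncation. By (S1) both are isomorphisms for $M=\Sigma^{n\rho}\HF$, hence for any wedge of such modules. For $M=X_+\wedge\HF$ the outer groups are $\HH_{2k}(X^u)$ and $\HH_k(X^{\C_2})$, naturally in $X$. The underlying spectrum of a pure module has no odd homotopy groups.
\end{proof}

Taking $Y=\emptyset$ shows that $\HH_{2k}(X^u)=0$ if and only if $\HH_k(X^{\C_2})=0$.

\subsection{Almost spherical complexes}
The following parity argument is classical; compare the discussion of spherical spaces in \cite[Section~5]{PRS}.

\begin{lemma}\label{lem:even}
Let $E$ be a $\C_2$-ring spectrum with $\pi^{\C_2}_{k\rho-1}E=0$ for all $k\in\Z$. Suppose that $Z_+\wedge E$ is a wedge of modules $\Sigma^{n_i\rho}E$, and that $Y$ is obtained from $Z$ by attaching conjugation cells of dimension $2n$. Then the splitting extends to $Y_+\wedge E$, with one new summand $\Sigma^{n\rho}E$ for each cell.
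\end{lemma}

\begin{proof}
The module $Y_+\wedge E$ is the cofiber of a map $\bigvee\Sigma^{n\rho-1}E\to Z_+\wedge E$. This map is null since $\pi^{\C_2}_{n\rho-1}(Z_+\wedge E)=0$.
\end{proof}

\begin{proposition}\label{prop:easy}
An almost spherical complex $Y$ is a conjugation space and is homologically pure.
\end{proposition}

\begin{proof}
Each $Y_n$ has both properties, by (C2), Lemma~\ref{lem:even}, and invariance under mod $2$ equivalences. The splittings of $Y_{n+}\wedge\HF$ extend one another, so $Y$ is pure. In any given range of degrees, and for $n$ large, the inclusion $Y_n\subset Y$ is an isomorphism on the cohomology of the underlying spaces, of the real loci, and of the Borel constructions. The frames of the $Y_n$ are compatible by (C1), so they define a frame on $Y$.
\end{proof}

\section{Attaching cells}\label{sec:cells}

A \emph{$k$-disc} of a map $f\colon A\to B$ is a pair of maps $\varphi\colon S^{k-1}\to A$ and $\psi\colon D^k\to B$ with $\psi|_{S^{k-1}}=f\varphi$. It defines a class in $\HH_k(f)$ and an extension of $f$ to $A\cup_\varphi D^k$. The disc is \emph{null} if $\varphi$ extends to a map $D^k\to A$ whose composite with $f$ is homotopic to $\psi$ relative to the boundary. The map $f$ is $m$-connected if all its discs of dimension at most $m$ are null. In that case $\HH_{m+1}(f)$ is spanned by classes of discs, since up to weak equivalence $B$ is obtained from $A$ by attaching cells of dimension greater than $m$.

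For an equivariant map and a representation $V$ we define \emph{$V$-discs} in the same way, using equivariant maps on the unit disc $D(V)$ and the unit sphere $S(V)$.

\subsection{From homological to homotopical connectivity}
The first lemma is a relative plus construction. Killing a projective homology module by free cells is a classical method in transformation groups; see Jones \cite{Jones} and Oliver \cite{Oliver}.

\begin{lemma}\label{lem:plus}
Let $G$ be $\C_2$ or the trivial group, let $d\geq1$, and let $f\colon A\to B$ be a $G$-map with $\HH_k(f)=0$ for $k<d$. One can attach free $G$-cells of dimension at most $d$ to $A$, and extend $f$ to a $G$-map $f'\colon A'\to B$ on the resulting space, in such a way that $\HH_*(A',A)=0$ and $f'$ is $(d-1)$-connected as a non-equivariant map.
\end{lemma}

\begin{proof}
For $k=0,\dots,d-1$ in turn, attach a cell $G\times D^k$ for each $k$-disc of the map constructed so far. This gives a $(d-1)$-connected $G$-map $f''\colon A''\to B$. Consider the exact sequence
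\[
\HH_{k+1}(f'')\xrightarrow{\ \partial\ }\HH_k(A'',A)\longrightarrow\HH_k(f).
\]
It shows that $\HH_k(A'',A)=0$ for $k<d-1$, and that $\partial$ maps $\HH_d(f'')$ onto $P=\HH_{d-1}(A'',A)$. The relative cellular chains therefore form an exact sequence
\[
0\to P\to C_{d-1}\to\dots\to C_0\to0
\]
in which the $C_k$ are free $\F[G]$-modules. So $P$ is projective. As $\F[G]$ is a local ring with nilpotent maximal ideal, $P$ is free and every generating set of $P$ contains a basis.

Since $\HH_d(f'')$ is spanned by discs, we can choose $d$-discs of $f''$ whose images under $\partial$ form an $\F[G]$-basis of $P$. Attach a cell $G\times D^d$ along each of them to obtain $A'$. The chain complex of $(A',A)$ is now exact, and the extended map is still $(d-1)$-connected.
\end{proof}

\subsection{Complexifying a disc}
Put $V_j=\RR^n\oplus i\RR^j\subset\CC^n$ for $0\leq j\leq n$. A $V_0$-disc of an equivariant map $f$ is an $n$-disc of $f^{\C_2}$, and a $V_n$-disc is the datum needed to attach a conjugation cell. We pass from one to the other through the usual cell structure of a representation sphere, as in \cite[Section~3.3]{HHR}.

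\begin{lemma}\label{lem:extend}
Let $f\colon Z\to X$ be an equivariant map and $n\geq1$.
\begin{enumerate}
\item If $j<n$, a $V_j$-disc whose underlying $(n+j)$-disc is null extends to a $V_{j+1}$-disc. In particular, if $f^u$ is $(2n-1)$-connected, every $n$-disc of $f^{\C_2}$ extends to a $\CC^n$-disc of $f$.
\item The class $h\in\HH_{2n}(f^u;\Z)$ of a $\CC^n$-disc satisfies $\tau h=(-1)^nh$. If $Z^u$ is connected and $z$ is the class of a $2n$-disc of $f^u$, there is a $\CC^n$-disc with the same restriction to $\RR^n$ and with class $h+z+(-1)^n\tau z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The disc $D(V_{j+1})$ is the union of two half-discs $D_+$ and $D_-$, which are exchanged by $\tau$ and meet along $D(V_j)$. The boundary of $D_+$ is the union of $D(V_j)$ and a hemisphere $S_+$ of $S(V_{j+1})$. To say that the underlying disc of $(\varphi,\psi)$ is null is to say that $\varphi$ extends over $S_+$ in such a way that $\psi\cup f\varphi$ extends over $D_+$. Extend to $D_-$ by equivariance. This proves (1).

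Conjugation on $\CC^n$ has degree $(-1)^n$, whence the first claim of (2). For the second, take $j=n-1$. Pinch off a small half-ball of $D_+$ centered at an interior point of $S_+$, and insert there the disc representing $z$, using a path in $Z^u$. Make the symmetric change on $D_-$. The two changes add $z$ and $(-1)^n\tau z$ to the class, and leave $D(V_{n-1})$ untouched.
\end{proof}

\subsection{Approximations}
Let $X$ be a conjugation space or a pure space. An \emph{$n$-approximation} of $X$ is an equivariant map $f\colon Y\to X$ such that $Y$ is both a conjugation space and pure, $\HH_k(Y^{\C_2})=0$ for $k>n$, and $f^{\C_2}$ is an isomorphism on $\HH_k$ for $k\leq n$.

\begin{lemma}\label{lem:approx}
Let $f\colon Y\to X$ be an $(n-1)$-approximation.
\begin{enumerate}
\item We have $\HH_k(f^{\C_2})=0$ for $k<n$ and $\HH_k(f^u)=0$ for $k<2n$.
\item Attaching conjugation cells along $\CC^n$-discs of $f$ whose restrictions to $\RR^n$ form a basis of $\HH_n(f^{\C_2})$ yields an $n$-approximation $Y'\to X$.
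\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (1) is immediate. By Lemma~\ref{lem:detect}, $f^u$ is an isomorphism on $\HH_k$ for $k\leq2n-2$, and $\HH_{2n-1}(X^u)=0$. This gives the second claim.

In (2), the space $Y'$ is a pure conjugation space by (C2) and Lemma~\ref{lem:even}. By construction $\HH_n(Y'^{\C_2},Y^{\C_2})\cong\HH_n(f^{\C_2})$. The connecting map from this group to $\HH_{n-1}(Y^{\C_2})$ vanishes, because $f^{\C_2}$ is injective on $\HH_{n-1}$. So the homology of the real locus is unchanged in degrees other than $n$. Since $\HH_n(Y^{\C_2})=0$, we also get $\HH_n(Y'^{\C_2})\cong\HH_n(f^{\C_2})\cong\HH_n(X^{\C_2})$.
\end{proof}

\section{Conjugation spaces are almost spherical}\label{sec:main}

\begin{theorem}\label{thm:main}
For any $\C_2$-space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is a conjugation space;
\item $X$ is homologically pure;
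\item $X$ is equivariantly homotopy equivalent to an almost spherical complex.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:easy}, (3) implies (1) and (2). Assume (1) or (2). We construct the stages of Definition~\ref{def:almost} together with compatible $n$-approximations $Y_n\to X$. Let $Y_0$ consist of one point in each component of $X^{\C_2}$.

Suppose that $f\colon Y_{n-1}\to X$ has been constructed. By Lemma~\ref{lem:approx}(1), we may apply Lemma~\ref{lem:plus} to $f^{\C_2}$, with the trivial group and $d=n$. Attach the resulting cells to $Y_{n-1}$ as fixed cells. The relative chain complexes of the real loci and of the underlying spaces coincide, so this extension is a mod $2$ equivalence. The map on real loci is now $(n-1)$-connected.

Next apply Lemma~\ref{lem:plus} to the extended map, with $G=\C_2$ and $d=2n$. This does not change the real locus. We obtain a mod $2$ equivalence $Y_{n-1}\subset Z_n$ and an $(n-1)$-approximation $g_n\colon Z_n\to X$ such that
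\begin{equation}\label{eq:conn}
g_n^{\C_2}\text{ is $(n-1)$-connected}\qquad\text{and}\qquad g_n^u\text{ is $(2n-1)$-connected.}
\end{equation}
By the first property, $\HH_n(g_n^{\C_2})$ has a basis consisting of classes of discs. By the second property and Lemma~\ref{lem:extend}(1), these discs extend to $\CC^n$-discs of $g_n$. Attach conjugation cells along them to form $Y_n$. By Lemma~\ref{lem:approx}(2), the map $Y_n\to X$ is an $n$-approximation.

Let $f\colon Y\to X$ be the union of these maps. By compactness, every disc of $f^u$ or $f^{\C_2}$ comes from $Z_n$ for all large $n$, so it is null by \eqref{eq:conn}. Hence $f$ is an equivariant homotopy equivalence.
\end{proof}

\section{Spherical conjugation spaces}\label{sec:spherical}

\subsection{Lifting cell structures from the real locus}
When the underlying space is minimal, any minimal cell structure on the real locus can be complexified.

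\begin{proposition}\label{prop:lift}
Let $X$ be a conjugation space with $X^u$ minimal. Let $K$ be a minimal CW complex and $g\colon K\to X^{\C_2}$ a mod $2$ homology isomorphism. There are a spherical complex $Y$ with $Y^{\C_2}=K$, whose cells are attached in order of dimension, and an equivariant map $f\colon Y\to X$ such that $f^{\C_2}=g$ and $f^u$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
The spaces $K$, $X^{\C_2}$, and $X^u$ have the same components \cite[Remark~3.1]{HHP}, so we may assume that they are connected. Then $K$ has a single vertex. The space $X^u$ has a cell structure with only even cells, so it is simply connected, and its integral homology is free and concentrated in even degrees.

We construct spherical complexes $Y_n$ with real locus the skeleton $K^{(n)}$, and maps $f_n\colon Y_n\to X$ extending $g|_{K^{(n)}}$, such that $f_n^u$ is an isomorphism on $\HH_k(-;\Z)$ for $k\leq2n$. Let $Y_0$ be the vertex.

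Given $f_{n-1}$, put $L=\HH_{2n}(X^u;\Z)$. The space $Y_{n-1}^u$ is simply connected and has no homology above degree $2n-2$. By the Hurewicz theorem, $f_{n-1}^u$ is $(2n-1)$-connected and
\[
\pi_{2n}(f_{n-1}^u)\cong\HH_{2n}(f_{n-1}^u;\Z)\cong L .
\]
Each $n$-cell of $K$ defines, through $g$, a disc of $f_{n-1}^{\C_2}$. Extend these to $\CC^n$-discs by Lemma~\ref{lem:extend}(1), and let $h_j\in L$ be their classes. Attaching the corresponding cells gives a map from a conjugation space to $X$, which is $g|_{K^{(n)}}$ on real loci. Since $K$ is minimal, $g|_{K^{(n)}}$ is an isomorphism on $\HH_n$. By Lemma~\ref{lem:detect}, the $h_j$ reduce to a basis of $\HH_{2n}(X^u)=L/2L$.

It remains to turn the $h_j$ into a basis of $L$. They generate $L$ modulo $2^k$ for every $k$, and they are killed by $\tau-(-1)^n$, by Lemma~\ref{lem:extend}(2). So the image of $\tau-(-1)^n$ lies in $\bigcap_k2^kL=0$, that is, $\tau=(-1)^n$ on $L$. By Lemma~\ref{lem:basis}, $L$ has a basis of the form $(h_j+2z_j)_j$. Since $2z_j=z_j+(-1)^n\tau z_j$, Lemma~\ref{lem:extend}(2) realizes this basis by $\CC^n$-discs with the same restrictions to $\RR^n$. Attaching cells along these discs gives $Y_n$ and $f_n$.

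Let $f\colon Y\to X$ be the union. The map $f^u$ is an integral homology isomorphism between simply connected spaces, hence a homotopy equivalence.
\end{proof}

\begin{theorem}\label{thm:spherical}
A $\C_2$-space $X$ is equivariantly homotopy equivalent to a spherical complex if and only if it is a conjugation space and both $X^u$ and $X^{\C_2}$ are minimal. In that case the cells can be attached in order of dimension.
\end{theorem}

\begin{proof}
For sufficiency, apply Proposition~\ref{prop:lift} to a homotopy equivalence $g$.

Conversely, let $Y=\bigcup Y_k$ be spherical, with $Y_k$ obtained from $Y_{k-1}$ by attaching a family of conjugation cells. Deforming the attaching maps to cellular maps, we find a CW model of $Y^u$ with only even cells, so $Y^u$ is minimal. In the same way we find a CW model $K=\bigcup K_k$ of $Y^{\C_2}$, with subcomplexes $K_k\simeq Y_k^{\C_2}$ and with the cells of $K_k\setminus K_{k-1}$ attached to $K_{k-1}$.

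The maps $\HH_*(Y_{k-1}^u)\to\HH_*(Y_k^u)$ are injective by parity. By Lemma~\ref{lem:detect}, so are the maps $\HH_*(K_{k-1})\to\HH_*(K_k)$. Suppose that $K_{k-1}$ is minimal. The mod $2$ boundary of a new cell lies in $C_*(K_{k-1})=\HH_*(K_{k-1})$ and vanishes in $\HH_*(K_k)$, so it is zero. By induction $K$ is minimal.
\end{proof}

\begin{corollary}
Let $X$ be a conjugation space such that $X^u$ and $X^{\C_2}$ are simply connected, with finitely generated integral homology in each degree. Then $X$ is equivariantly homotopy equivalent to a spherical complex if and only if $\HH_*(X^u;\Z)$ is torsion free and each $\HH_n(X^{\C_2};\Z)$ is a sum of cyclic groups of infinite or even order.
\end{corollary}

\begin{proof}
A minimal complex of finite type has homology of the second kind, by the Smith normal form, and torsion free homology if its cells are even. Conversely, a simply connected space of finite type has a CW model with one cell for each infinite cyclic summand of its homology, and two cells joined by a map of degree $m$ for each summand $\Z/m$ \cite[Proposition~4C.1]{Hatcher}. This model is minimal when all the $m$ are even.
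\end{proof}

\begin{example}
Every simply connected closed smooth conjugation $4$-manifold is equivariantly homotopy equivalent to a spherical complex. Indeed the manifold is minimal, and its real locus is a connected closed surface, which is minimal too. These manifolds are studied by Hambleton and Hausmann in \cite{HaHa}.
\end{example}

\subsection{Spaces without cohomology in degree two}

\begin{theorem}\label{thm:local}
Let $X$ be a conjugation space with finitely many cells in each dimension and $\HH^2(X^u)=0$. There are mod $2$ equivalences $Y\to X'\leftarrow X$, where $Y$ is spherical and both $Y$ and $X'$ have finitely many cells in each dimension. If $X^u$ and $X^{\C_2}$ are simply connected, one can take $X'=X$.
\end{theorem}

\begin{proof}
We may assume that $X^u$ and $X^{\C_2}$ are connected. Both have $\HH_1=0$, by Lemma~\ref{lem:detect}. Apply Lemma~\ref{lem:plus} with $d=3$ and $B$ a point, first to the real locus and then to the whole space, as in the proof of Theorem~\ref{thm:main}. Finitely many cells suffice: the fundamental groups are finitely generated, so we can form $A''$ with finitely many $2$-cells, and then $P$ has finite rank. We obtain $X'$, with simply connected underlying space and real locus. From now on we assume $X=X'$.

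The inclusion of a fixed point is a $1$-approximation. Let $n\geq2$, and let $f\colon Y_{n-1}\to X$ be an $(n-1)$-approximation by a finite spherical complex with one vertex and no cell of dimension $2$. The underlying spaces and real loci of $Y_{n-1}$ and $X$ are simply connected and of finite type. So the vanishing in Lemma~\ref{lem:approx}(1) holds with coefficients in $\Z_{(2)}$. By the $2$-local Hurewicz theorem, $\pi_n(f^{\C_2})\to\HH_n(f^{\C_2})$ is onto, and every element of $\pi_k(f^u)$ has odd order for $k<2n$.

As $n\geq2$, the pointed homotopy classes of $V_j$-discs form a group, namely $\pi^{\C_2}_{V_j-1}$ of the homotopy fiber of $f$. Forgetting the action and restricting to $V_{j-1}$ are homomorphisms. For $j<n$, every $V_j$-disc therefore has an odd multiple whose underlying disc is null, and this multiple extends to $V_{j+1}$ by Lemma~\ref{lem:extend}(1). After $n$ steps, we see that every element of $\pi_n(f^{\C_2})$ has an odd multiple which extends to a $\CC^n$-disc.

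Odd multiples do not change mod $2$ homology classes. So Lemma~\ref{lem:approx}(2) provides an $n$-approximation $Y_n\to X$, with finitely many new conjugation cells. The union of these maps is a homology isomorphism on real loci, hence a mod $2$ equivalence by Lemma~\ref{lem:detect}.
\end{proof}

In particular $S^\rho\wedge X$ is spherical mod $2$ for every connected pointed conjugation complex $X$ with finitely many cells in each dimension. Purity also extends to other homology theories.

\begin{corollary}
Let $X$ be a conjugation space with finitely many cells in each dimension. Let $E$ be a $2$-local $\C_2$-ring spectrum with $\pi^{\C_2}_{k\rho-1}E=0$ for all $k\in\Z$. Then $X_+\wedge E$ is a wedge of modules $\Sigma^{n_i\rho}E$.
\end{corollary}

\begin{proof}
The space $W=S^{2\rho}\wedge X_+$ is pure, hence a conjugation space, and Theorem~\ref{thm:local} gives a mod $2$ equivalence $Y\to W$ with $Y$ spherical. By finite type, it is a $\Z_{(2)}$-homology isomorphism on underlying spaces and on real loci. So it is a $2$-local stable equivalence and $Y\wedge E\simeq W\wedge E$. Split $Y\wedge E$ as in Lemma~\ref{lem:even}, and desuspend.
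\end{proof}

This applies to the $2$-localizations of $\HH\underline{\Z}$, of Atiyah's Real $K$-theory, and of Real bordism; see \cite{HK} and \cite[Section~3]{HM}.

\section{Conjugation spaces which are not spherical mod $2$}\label{sec:counter}

\begin{theorem}\label{thm:counter}
There is a finite conjugation complex $X$, with $\HH^2(X^u)=\F$ and $\pi_1(X^{\C_2})=\Z$, which is not spherical mod $2$. There is also a closed smooth conjugation manifold which is not spherical mod $2$.
\end{theorem}

By Theorem~\ref{thm:spherical} it is enough to arrange that the real locus is not mod $2$ equivalent to a minimal complex. We will see that a certain Massey product has no denominator in a minimal complex, and we build a real locus in which it has one.

\subsection{The construction}
Let $w(t)=1-t+t^2$. Start with the spherical complex
\[
X_0=S^\rho\vee S^{3\rho}\vee S^{5\rho}\vee S^{7\rho},
\]
and let $t$ generate $\pi_1(X_0^{\C_2})$. Let $V$ be the representation $12\rho-1$, so that $S(12\rho)\cong S^V$. The abelian group of pointed equivariant homotopy classes of maps $S^V\to X_0\vee S^V$ carries an action of $t$, by change of base point. It contains the inclusion $\iota$ of $S^V$ and the Whitehead product $\nu\colon S(5\rho\oplus7\rho)\to S^{5\rho}\vee S^{7\rho}$, which is the attaching map of the top cell of $S^{5\rho}\times S^{7\rho}$. Put
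\[
X_1=(X_0\vee S^V)\cup_{w(t)\iota-\nu}D(12\rho).
\]
On underlying spaces and on real loci, the pair $(X_1,X_0)$ has two cells, joined by a map of degree $w(1)=1$. So $X_0\subset X_1$ is a mod $2$ equivalence, and $X_1$ is a conjugation space.

The representation $V\oplus3\rho$ contains $14\rho$, with the same fixed subspace. Let $X$ be obtained from $X_1$ by attaching a conjugation cell $D(14\rho)$ along
\[
S(14\rho)\subset S(V\oplus3\rho)\longrightarrow S^V\vee S^{3\rho}\subset X_1,
\]
where the middle map is the Whitehead product. By (C2), $X$ is a conjugation space. It has the homotopy type of a finite $\C_2$-CW complex, and $\HH^2(X^u)=\F$. Its real locus is
\[
F=(S^1\vee S^3\vee S^5\vee S^7\vee S^{11})\cup_{w(t)\iota_{11}-[\iota_5,\iota_7]}e^{12}\cup_{[\iota_{11},\iota_3]}e^{14}.
\]
We have $\pi_1F=\Z$. The mod $2$ homology of $F$ has dimension one in degrees $0,1,3,5,7,14$, and vanishes in the other degrees.

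\subsection{A Massey product with local coefficients}
Let $A$ be the additive group of $2$-adic integers. Consider the completed group rings
\[
\Omega=\F[[A]]=\F[[t-1]]\qquad\text{and}\qquad R=\F[[A^3]]=\F[[x-1,y-1,z-1]],
\]
in which the group elements are written $t^a$ and $x^ay^bz^c$. The ordinary group ring $R_0=\F[A^3]$ is a subring of $R$, since finitely many distinct elements of $A^3$ remain distinct in some finite quotient. For $\chi\in\{x,y,z,xy,yz,xyz\}$, the substitution $t\mapsto\chi$ is a ring map $\Omega\to R$.

Let $W$ be a connected space and $\theta\colon\pi_1W\to A$ a homomorphism. We get local systems $\Omega_t$ and $R_\chi$ on $W$, on which $g\in\pi_1W$ acts by $t^{\theta(g)}$ and $\chi^{\theta(g)}$ respectively. They are all associated with the principal $A$-covering defined by $\theta$, and there are cup products pairing $R_\chi$ and $R_{\chi'}$ into $R_{\chi\chi'}$. Call $(W,\theta)$ \emph{admissible} if the following conditions hold:
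\begin{enumerate}
\item $\HH^d(W;\Omega_t)$ is free of rank one over $\Omega$ for $d=3,5,7,14$;
\item $\HH^d(W;R_\chi)=0$ for $9\leq d\leq12$ and all $\chi$;
\item $\HH^{14}(W;R_{xyz})$ is freely generated over $R$ by the image of a generator of $\HH^{14}(W;\Omega_t)$.
\end{enumerate}
Choose generators in (1), and denote their images by
\begin{gather*}
\xi_1\in\HH^5(W;R_x),\qquad\xi_2\in\HH^7(W;R_y),\\
\xi_3\in\HH^3(W;R_z),\qquad\omega\in\HH^{14}(W;R_{xyz}).
\end{gather*}
We use the same letters for representing cocycles. By (2) there are cochains $c$ and $c'$ with $\delta c=\xi_1\xi_2$ and $\delta c'=\xi_2\xi_3$, and the Massey product $\langle\xi_1,\xi_2,\xi_3\rangle=[c\,\xi_3+\xi_1c']$ has no indeterminacy. Write it as $\mu(W,\theta)\,\omega$. The element $\mu(W,\theta)\in R$ is well defined up to a factor
\begin{equation}\label{eq:units}
U_1(x)\,U_2(y)\,U_3(z)\,U_4(xyz),\qquad U_i\in\Omega^\times,
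\end{equation}
which accounts for the choice of generators.

\begin{lemma}\label{lem:compute}
Let $\theta\colon\pi_1F=\Z\to A$ be the inclusion. Then $(F,\theta)$ is admissible, and $\mu(F,\theta)=w(xy)^{-1}$ up to a factor \eqref{eq:units}.
\end{lemma}

\begin{proof}
In degrees at least $2$, the only nonzero differential in the cellular cochain complex with coefficients in $R_\chi$ goes from degree $11$ to degree $12$. Since $w(t^{-1})=t^{-2}w(t)$, it is multiplication by $w(\chi)$ up to a power of $\chi$, and this is a unit of $R$. The same holds over $\Omega$, so $(F,\theta)$ is admissible.

Consider the simply connected subcomplex $B=S^{11}\times S^3$ of $F$. Then $F/B\simeq S^1\vee(S^5\times S^7)$, and $\theta$ descends to $F/B$. Take the generators dual to the cells. We can represent $\xi_1$ and $\xi_2$ by cocycles vanishing on $B$ which come from the standard classes of $S^5\times S^7$. Their product is the generator of $\HH^{12}(F,B;R_{xy})\cong R$ dual to the cell $e^{12}$.

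The restriction $c|_B$ is a cocycle, and the connecting map
\[
\HH^{11}(B;R)\longrightarrow\HH^{12}(F,B;R_{xy})
\]
sends its class to $[\xi_1\xi_2]$. Up to a power of $xy$, this map is multiplication by $w(xy)$. So $[c|_B]$ is $w(xy)^{-1}$ times the standard generator, up to a power of $xy$. Finally $\HH^{14}(F;R_{xyz})\to\HH^{14}(B;R)$ is an isomorphism, and it sends the Massey product to $[c|_B]\cdot\xi_3|_B$. As $\xi_3|_B$ is the standard generator of $\HH^3(B;R)$, and powers of $xy$ are of the form \eqref{eq:units}, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:notminimal}
The space $F$ cannot be joined to a minimal CW complex by a zigzag of maps $h$ satisfying $\HH_k(h)=0$ for $k\leq16$.
\end{proposition}

\begin{proof}
Suppose that such a zigzag ends at a minimal complex $K$. Each map $h$ is an isomorphism on $\HH^1(-;\Z/2^k)$ for all $k$, hence on $\mathrm{Hom}(\pi_1(-),A)$. So $\theta$ can be transported along the zigzag, to a homomorphism $\theta_K$.

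Let $\mathfrak m$ be the maximal ideal of $R$. The local system $R_\chi/\mathfrak m^k$ has a finite filtration with constant quotients $\F$, so $\HH^j(h;R_\chi/\mathfrak m^k)=0$ for $j\leq16$. By the Milnor sequence, $\HH^j(h;R_\chi)=0$ for $j\leq16$, and likewise for $\Omega_t$. Thus each $h$ is an isomorphism in degrees at most $15$ for all these coefficients. It follows that $(K,\theta_K)$ is admissible and that $\mu(K,\theta_K)=\mu(F,\theta)$ up to a factor \eqref{eq:units}.

Since $K$ is minimal, its $15$-skeleton has exactly one cell in each of the dimensions $0,1,3,5,7,14$, and no other cell. The generators dual to the cells are therefore defined over the uncompleted ring $\F[A]$, and conditions (2) and (3) hold with $R_0$ in place of $R$. The Massey product is then defined over $R_0$, so $\mu(K,\theta_K)\in R_0$ for these generators. By Lemma~\ref{lem:compute}, the element $w(xy)\,\mu(K,\theta_K)$ is of the form \eqref{eq:units}. This contradicts Lemma~\ref{lem:series}.
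\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
A zigzag of mod $2$ equivalences from $X$ to a spherical complex would join $F$ to a minimal complex, by Theorem~\ref{thm:spherical}. Proposition~\ref{prop:notminimal} excludes this.

To obtain a manifold, embed a finite simplicial model of $X$ equivariantly in $\CC^n$, with $n\geq31$. Let $N\simeq X$ be an invariant smooth compact regular neighborhood, and let $M$ be the double of $N$. This is a closed smooth $\C_2$-manifold which retracts onto $N$, so stably $M_+\simeq N_+\vee N/\partial N$. By equivariant Atiyah duality \cite[Chapter~III]{LMS}, $N/\partial N$ is stably the $n\rho$-fold suspension of the dual of $N_+$. Write $N_+\wedge\HF$ as a finite wedge $\bigvee\Sigma^{n_i\rho}\HF$, with $n_i\leq14$. Then
\[
M_+\wedge\HF\simeq\bigvee\Sigma^{n_i\rho}\HF\vee\bigvee\Sigma^{(n-n_i)\rho}\HF ,
\]
so $M$ is a conjugation space by Theorem~\ref{thm:main}.

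The real locus of $M$ is the double of the compact $n$-manifold $N^{\C_2}\simeq F$. By excision and Lefschetz duality,
\[
\HH_k(M^{\C_2},N^{\C_2})\cong\HH^{n-k}(F)=0\qquad\text{for }k\leq16 .
\]
By Proposition~\ref{prop:notminimal}, no zigzag of mod $2$ homology isomorphisms joins $M^{\C_2}$ to a minimal complex. So $M$ is not spherical mod $2$. \qed

\begin{remark}
For a conjugation space to be spherical mod $2$, its real locus must be mod $2$ equivalent to a minimal complex. Proposition~\ref{prop:lift} and Theorem~\ref{thm:local} give sufficient conditions. We do not know whether the necessary condition is also sufficient for finite complexes.
\end{remark}

\appendix

\section{Two algebraic lemmas}\label{app}

\subsection{Lifting bases}
The first lemma is presumably well known. We include a proof because we need it in arbitrary rank.

\begin{lemma}\label{lem:basis}
If $L$ is a free abelian group, every basis $(v_j)_{j\in J}$ of $L/2L$ is the reduction of a basis of $L$.
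\end{lemma}

\begin{proof}
A \emph{partial lift} is a family of lifts of some of the $v_j$ which is a basis of a direct summand $L'$ of $L$. The remaining $v_j$ give a basis of the reduction of the free group $L/L'$. Any partial lift in $L/L'$ can be pulled back to extend the given one, after correcting its members by elements of $L'$.

In finite rank the lemma holds because $GL_k(\F)$ is generated by elementary matrices.

In countable rank, it suffices to show that a primitive element $\ell\in L$ lies in the span of a finite partial lift. Indeed, by applying this to successive quotients we exhaust a generating set. Write $\ell\equiv\sum_{j\in T}v_j$ with $T$ finite, and pick $j_0\in T$. Choose a summand $L''$ of finite rank containing $\ell$ and lifts of the $v_j$, $j\in T$. By the finite case, the $v_j$ with $j\in T\setminus\{j_0\}$ have lifts $\tilde v_j\in L''$ which form part of a basis of $L''/\Z\ell$. Complete them with $\tilde v_{j_0}=\ell-\sum_{j\in T\setminus\{j_0\}}\tilde v_j$.

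In general, fix a basis $(e_i)$ of $L$. By Zorn's lemma there is a partial lift which is maximal among those whose span is generated by some of the $e_i$. Suppose that the quotient is nonzero. In its reduction, start with one $e_i$, and alternately express $e_i$'s in terms of $v_j$'s and $v_j$'s in terms of $e_i$'s. This produces nonempty countable sets of $e_i$'s and of $v_j$'s with the same span. The countable case then contradicts maximality.
\end{proof}

\subsection{A denominator which cannot be cleared}
We keep the notation of Section~\ref{sec:counter}.

\begin{lemma}\label{lem:series}
No element of $w(xy)R_0$ is of the form \eqref{eq:units}.
\end{lemma}

\begin{proof}
Suppose that $Q(x,y,z)\in w(xy)R_0$ is of this form. Units of $\Omega$ have constant term $1$, so substitution in \eqref{eq:units} gives
\begin{equation}\label{eq:identity}
Q(x,y,z)\,Q(1,yz,1)=Q(x,yz,1)\,Q(1,y,z).
\end{equation}
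The substitutions are induced by endomorphisms of $A^3$, so all four factors lie in $R_0$. They are nonzero, since they have constant term $1$.

Let $\overline{\F}$ be an algebraic closure of $\F$ and $\zeta\in\overline{\F}$ a root of $w$. The group $\overline{\F}^\times$ is divisible, so there is a homomorphism $\varepsilon\colon A\to\overline{\F}^\times$ with $\varepsilon(1)=\zeta$. Define a ring map
\[
\lambda\colon R_0\longrightarrow\overline{\F}[A^2],\qquad x^ay^bz^c\longmapsto\varepsilon(a)\,y^{b-a}z^c .
\]
It sends $xy$ to $\zeta$, so it kills the left side of \eqref{eq:identity}. On the other hand, $\lambda$ is injective on the span of the monomials $x^a(yz)^b$, and on the span of the monomials $y^bz^c$, because in each case distinct monomials go to nonzero multiples of distinct monomials. So neither factor on the right side of \eqref{eq:identity} is killed. This is impossible, since the group ring of a torsion free abelian group over a field is a domain.
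\end{proof}

\end{document}
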